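\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\providecommand{\abs}[1]{\vert#1\vert}
\newcommand{\eqd}{\stackrel{d}{=}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\bN{\mathbb{N}}
\def\bR{\mathbb{R}}
\def\ind{\mathbf{1}}
\def\Vvv{{\rm\mathbb{V}ar}}

\title[Exponents of the Brownian polymer]{A short proof of the scaling exponents for the directed polymer in a Brownian environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sepp\"al\"ainen and Valk\'o that the free energy of the stationary O'Connell--Yor polymer has variance of order $n^{2/3}$. Both bounds come from one exponential identity and three pointwise inequalities between partition functions. No variance formula and no estimate on the polymer path is used. Their results on the path and on the model without boundary are then recovered, with exponential tails.
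\end{abstract}
\maketitle

\section{Introduction}

The polymer of O'Connell and Yor \cite{OY} is a random up-right path that collects the increments of independent standard Brownian motions $B_1,B_2,\dotsc$ At inverse temperature $\beta>0$ and size $n$ it has partition function
\[
Z_n(\beta)=\int\limits_{0<s_1<\dotsm<s_{n-1}<n}
e^{\beta(B_1(0,s_1)+B_2(s_1,s_2)+\dotsm+B_n(s_{n-1},n))}\,ds_1\dotsm ds_{n-1},
\]
where $B_j(s,t)=B_j(t)-B_j(s)$. Let $\Psi_0=\Gamma'/\Gamma$. Moriarty and O'Connell \cite{MO} showed that $n^{-1}\log Z_n(\beta)$ converges almost surely to
\[
p(\beta)=\inf_{x>0}\{x\beta^2-\Psi_0(x)\}-2\log\beta .
\]
Sepp\"al\"ainen and Valk\'o \cite{SV} bounded the fluctuations around this limit on the scale $n^{1/3}$. They obtained the following estimate with $b^{-3/2}$ in place of $e^{-cb}$.

\begin{theorem}\label{thm:free}
There are positive constants $c,C$, depending on $\beta$, such that for all $n\in\bN$ and $b>0$
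\[
\P\bigl(\abs{\log Z_n(\beta)-np(\beta)}\ge bn^{1/3}\bigr)\le Ce^{-cb}.
\]
\end{theorem}

The central result of \cite{SV} concerns a stationary version of the model, which has a boundary. It states that in the characteristic direction the variance of the free energy lies between two constant multiples of $n^{2/3}$. Our main purpose is to give a simpler proof of that result, Theorem \ref{thm:var} below. We also reprove the other main theorems of \cite{SV}.

\medskip

The argument of \cite{SV} belongs to the coupling method of \cite{CG,BCS,S}. An identity expresses the variance through the point at which the path exits the boundary. Tail bounds for the exit point then close a self-consistent inequality, and the lower bound requires a dual model and a comparison lemma. Moreno Flores, Sepp\"al\"ainen and Valk\'o \cite{MFSV} proved the lower bound by a change of measure, still with an exit point estimate as input. Noack and Sosoe \cite{NS} shortened the upper bound by combining the variance identity with convexity in the boundary parameter. Landon, Noack and Sosoe \cite{LNS} extended both bounds to a class of interacting diffusions.

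A second approach starts from an exponential moment identity of Rains \cite{R}. Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} gave it a probabilistic proof and derived sharp right tail bounds for last-passage percolation from it. Left tails were treated in \cite{EGO}, with exit point bounds as input. The version of the identity for the present model is in \cite{LNS}. The work closest to ours is that of Landon and Sosoe \cite{LS1,LS2}, whose tail estimates imply the variance bounds for large $n$ and give the shortest earlier route known to us. They first use the identity and the monotonicity of the polymer measure in its parameters to bound the exit point. That bound is then used to pass from the model with two boundary parameters, where the identity holds, to the stationary model.

Here the exit point is removed from the proof. Let $Z_h$ be the stationary partition function with the extra weight $e^{h\abs{s}}$ on the exit point $s$. The identity evaluates one negative moment of $Z_h$ for $h>0$. It also bounds small positive moments, once the integral is split according to the sign of $s$. The Cauchy--Schwarz inequality
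\be\label{idea}
Z_0^{-1}\le Z_h^{-2}\,Z_{2h}
\ee
therefore bounds negative moments of the stationary partition function $Z_0$ itself. This gives the upper bound on the variance. The lower bound follows from one more use of the identity and of Cauchy--Schwarz, for all $n\ge1$ at once.

The splitting for positive moments and the lower bound on a moment by monotonicity are ideas from \cite{EJS,LS1}. The use of \eqref{idea}, which makes exit point estimates unnecessary, is the step we have not seen elsewhere. The contribution is the proof rather than the statements: in particular, sharper tails than ours are known in the moderate deviation range \cite{LS1,LS2}.

The only facts about the model that we quote are the Burke theorem of O'Connell and Yor and Dufresne's identity, both stated in Lemma \ref{lem:OY}. Sections \ref{sec:prop}--\ref{sec:LB} contain the whole proof of the variance theorem. Sections \ref{sec:path} and \ref{sec:free} treat the path and the model without boundary.

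\medskip

{\sl Notation.} Increments are written $f(s,t)=f(t)-f(s)$, and $s^\pm=\max(\pm s,0)$. Brownian motions are standard, indexed by $\bR$ and zero at the origin. We set $\Psi_1=\Psi_0'>0$ and $\Psi_2=\Psi_0''<0$. Positive constants $c,C$ may change from line to line. Unless stated otherwise they depend only on the parameter $\theta$ introduced below.

\section{Models and results}

Let $B,B_1,B_2,\dotsc$ be independent Brownian motions under $\P$. For $1\le j\le k$ and $s<t$ put
\[
Z_{j,k}(s,t)=\int\limits_{s<s_j<\dotsm<s_{k-1}<t}
e^{B_j(s,s_j)+B_{j+1}(s_j,s_{j+1})+\dotsm+B_k(s_{k-1},t)}\,ds_j\dotsm ds_{k-1}.
\]
Here $Z_{j,j}(s,t)=e^{B_j(s,t)}$, and $Z_{j,k}(s,t)=0$ if $s\ge t$. The normalized integrand of $Z_{1,n}(0,t)$ defines the quenched law $Q^\circ_{n,t}$ of the jump times $(\sigma_1,\dotsc,\sigma_{n-1})$ of the polymer without boundary. The annealed law is $P^\circ_{n,t}=\E Q^\circ_{n,t}$. Brownian scaling gives
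\be\label{scal}
Z_n(\beta)\eqd\beta^{-2(n-1)}Z_{1,n}(0,n\beta^2).
\ee

The model with boundary has a parameter $\theta>0$. Its partition functions are $Z^\theta_0(t)=e^{-B(t)+\theta t}$ and
\be\label{Zdef}
Z_n^\theta(t)=\int_{-\infty}^t e^{-B(s)+\theta s}Z_{1,n}(s,t)\,ds,\qquad n\in\bN,\ t\in\bR.
\ee
Written as an $n$-fold integral and normalized, \eqref{Zdef} defines the quenched law $Q^\theta_{n,t}$ of jump times $\sigma_0<\dotsm<\sigma_{n-1}<t$. The exit point $\sigma_0$ corresponds to the variable $s$. Again $P^\theta_{n,t}=\E Q^\theta_{n,t}$. The characteristic direction is described by the assumption
\be\label{assA}
n\in\bN,\quad t>0,\quad \abs{t-n\Psi_1(\theta)}\le An^{2/3}
\ee
for a constant $0\le A<\infty$. The main theorem contains \cite[Thm.~2.2]{SV}.

\begin{theorem}\label{thm:var}
For all $n\in\bN$ and $t>0$, with $L=n^{2/3}+\abs{t-n\Psi_1(\theta)}$,
\[
cL\le\Vvv\bigl(\log Z_n^\theta(t)\bigr)\le CL .
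\]
In particular, under \eqref{assA} the variance lies between $cn^{2/3}$ and $C(1+A)n^{2/3}$.
\end{theorem}

The next two theorems concern the path. They contain \cite[Thms.~2.3 and 2.1]{SV}, where the tail bounds are $Cb^{-3}$.

\begin{theorem}\label{thm:path}
Assume \eqref{assA} and let $0\le\gamma<1$. For all $b>0$
\be\label{path1}
P^\theta_{n,t}\bigl(\abs{\sigma_{\lfloor\gamma n\rfloor}-\gamma t}>bn^{2/3}\bigr)\le C(\theta,A)e^{-cb}.
\ee
Moreover, along any sequence $t=t_n$ that satisfies \eqref{assA},
\be\label{path2}
\lim_{\delta\searrow0}\,\varlimsup_{n\to\infty}
P^\theta_{n,t}\bigl(\abs{\sigma_{\lfloor\gamma n\rfloor}-\gamma t}\le\delta n^{2/3}\bigr)=0.
\ee
\end{theorem}

\begin{theorem}\label{thm:freepath}
Let $\tau>0$ and $0<\gamma<1$. With constants depending on $\tau$, for all $n\ge1/\gamma$ and $b>0$,
\[
P^\circ_{n,n\tau}\bigl(\abs{\sigma_{\lfloor\gamma n\rfloor}-\gamma n\tau}>bn^{2/3}\bigr)\le Ce^{-cb}.
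\]
\end{theorem}

\section{Two properties of the model with boundary}\label{sec:prop}

\subsection{The Burke property}

Part (i) of the first lemma is contained in \cite[Thm.~5]{OY}. Part (ii) is the identity of Dufresne \cite{D}.

\begin{lemma}\label{lem:OY}
Let $U,V$ be independent Brownian motions, let $\lambda>0$, and set
$r(t)=\log\int_{-\infty}^t e^{U(s,t)+V(s,t)-\lambda(t-s)}\,ds$.

{\rm(i)} $Y(t)=U(t)+r(0)-r(t)$ is a Brownian motion, and $\{Y(s):s\le0\}$ is independent of $r(0)$.

{\rm(ii)} $e^{-r(0)}$ has the {\rm Gamma}$(\lambda,1)$ distribution.
\end{lemma}

As in \cite{OY}, we apply this level by level. Define $Y_k$ by
\be\label{Yk}
Z_k^\lambda(s)=Z_k^\lambda(0)\,e^{-Y_k(s)+\lambda s},
\ee
so that $Y_0=B$. Since $Z^\lambda_k(t)=\int_{-\infty}^tZ^\lambda_{k-1}(s)e^{B_k(s,t)}ds$, the process $r_k=\log(Z_k^\lambda/Z_{k-1}^\lambda)$ is the process $r$ of the lemma for $(U,V)=(Y_{k-1},B_k)$, and $Y_k$ is the corresponding $Y$. By induction each $Y_k$ is a Brownian motion determined by $B,B_1,\dotsc,B_k$. The variables $r_j(0)$, $j>k$, are functions of $\{Y_k(s):s\le0\}$ and $B_{k+1},B_{k+2},\dotsc$, so they are jointly independent of $r_k(0)$. Hence the $\eta_k=e^{-r_k(0)}$ are i.i.d.\ Gamma$(\lambda,1)$ variables. Finally,
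\be\label{shift}
e^{B(t)-\lambda t}Z_n^\lambda(t)=\int_{-\infty}^te^{B(s,t)-\lambda(t-s)}Z_{1,n}(s,t)\,ds
\ee
has the same law for all $t$, because Brownian increments are stationary. Thus
\be\label{burke}
e^{B(t)-\lambda t}Z_n^\lambda(t)\eqd Z^\lambda_n(0)=(\eta_1\dotsm\eta_n)^{-1}.
\ee

\subsection{The exponential identity}

Fix $n\in\bN$, $t>0$ and $\theta>0$, and write
\[
m=\theta t-n\Psi_0(\theta),\qquad \Delta=t-n\Psi_1(\theta),\qquad F=\log Z_n^\theta(t)-m .
\]
By \eqref{burke}, $\E F=0$. Let $g(s)=e^{-B(s)+\theta s}Z_{1,n}(s,t)$ be the integrand in \eqref{Zdef}. For $x,y>-\theta$ define
\[
W(x,y)=e^{-m}\int_{-\infty}^0e^{xs}g(s)\,ds+e^{-m}\int_0^te^{ys}g(s)\,ds .
\]
Then $W(0,0)=e^F$, and $W$ is nonincreasing in $x$ and nondecreasing in $y$. Put
\[
R(\lambda)=\tfrac12t\lambda^2-n\log\Gamma(\lambda),\qquad \rho(x)=R(\theta+x)-R(\theta)-mx .
\]
The next statement is the identity of \cite{R,EJS} in the form found in \cite{LNS}. We include its proof.

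\begin{lemma}\label{lem:id}
For $x,y>-\theta$,
\be\label{id}
\E\bigl[W(x,y)^{x-y}\bigr]=e^{\rho(x)-\rho(y)} .
\ee
\end{lemma}

\begin{proof}
Let $\lambda=\theta+x$ and $a=x-y$. Under $d\tilde\P=e^{-aB(t)-a^2t/2}d\P$ the process $\tilde B(s)=B(s)+a\min(s^+,t)$ is a Brownian motion independent of $B_1,B_2,\dotsc$ Also $e^mW(x,y)=\tilde Z^\lambda_n(t)$, the partition function \eqref{Zdef} built from $\tilde B$. Since $d\P/d\tilde\P=e^{a\tilde B(t)-a^2t/2}$, formula \eqref{burke} gives
\[
e^{am}\,\E\bigl[W(x,y)^a\bigr]
=e^{-a^2t/2}\,\tilde\E\Bigl[\bigl(e^{\tilde B(t)}\tilde Z_n^\lambda(t)\bigr)^a\Bigr]
=e^{a\lambda t-a^2t/2}\Bigl(\frac{\Gamma(\lambda-a)}{\Gamma(\lambda)}\Bigr)^n .
\]
The right side equals $e^{R(\theta+x)-R(\theta+y)}$.
\end{proof}

We have $R'(\theta)=m$, $R''(\theta)=\Delta$ and $R'''=n\abs{\Psi_2}$. So by Taylor's theorem
\be\label{taylor}
\rho(x)=\tfrac12\Delta x^2+\tfrac16n\abs{\Psi_2(\xi)}x^3
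\ee
for some $\xi$ between $\theta$ and $\theta+x$. For $\abs x\le\theta/2$ we have $c\le\abs{\Psi_2(\xi)}\le C$.

\section{Upper bound on the variance}\label{sec:UB}

Let $h_0=\min(\theta/12,1/2)$ and $\varphi(h)=\abs\Delta h^2+nh^3$. For $0\le x<\theta$ set
\[
W_x=W(-x,x)=e^{-m}\int_{-\infty}^te^{x\abs s}g(s)\,ds ,\qquad\text{so that } W_0=e^F.
\]

\begin{proposition}\label{prop:mgf}
For $0<h\le h_0$ we have $\E e^{h\abs F}\le4e^{C\varphi(h)}$.
\end{proposition}

\begin{proof}
By \eqref{id} and \eqref{taylor},
\be\label{idb}
\E\bigl[W(x,y)^{x-y}\bigr]\le e^{C\varphi(h)}\qquad\text{if }\abs x,\abs y\le6h .
\ee

{\sl Positive moments.} Let $0\le x\le4h$ and $0<\alpha\le2h$. Then
\[
W_x\le W(x+\alpha,x)+W(-x,-x-\alpha),
\]
because the first term on the right contains the part $s>0$ of $W_x$ and the second contains the part $s<0$. As $\alpha\le1$, the power $\alpha$ is subadditive, and \eqref{idb} gives
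\be\label{pos}
\E W_x^\alpha\le2e^{C\varphi(h)} .
\ee

{\sl Negative moments.} By the Cauchy--Schwarz inequality $W_{2h}^2\le W_0W_{4h}$. Hence
\[
W_0^{-h}\le W_{2h}^{-2h}\,W_{4h}^{h}\le\tfrac12W_{2h}^{-4h}+\tfrac12W_{4h}^{2h}.
\]
Now \eqref{idb} applies to $W_{2h}^{-4h}=W(-2h,2h)^{-4h}$, and \eqref{pos} applies to $W_{4h}^{2h}$. So $\E W_0^{-h}\le2e^{C\varphi(h)}$. To finish, use $e^{h\abs F}\le W_0^h+W_0^{-h}$ and \eqref{pos} with $x=0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:var}]
Let $\kappa=h_0/2$, $h=\kappa L^{-1/2}$ and $X=h\abs F$. The ratios $\abs\Delta/L$ and $n^{2/3}/L$ add up to one, so
\be\label{phi}
\kappa^3/3\le\varphi(h)\le1 .
\ee
Since $L\ge1$, Proposition \ref{prop:mgf} applies at $2h$ and gives
\be\label{eX}
\E e^{2X}\le C .
\ee
Therefore $\Vvv(\log Z_n^\theta(t))=h^{-2}\,\E X^2\le CL$.
\end{proof}

\section{Lower bound on the variance}\label{sec:LB}

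\begin{proof}[Proof of the lower bound in Theorem \ref{thm:var}]
Keep the same $h$ and $X$. By monotonicity, $e^F\ge W(h,0)$ and $e^F\ge W(0,-h)$. So \eqref{id}, \eqref{taylor} and \eqref{phi} give
\[
\log\E e^{X}\ge\log\E e^{hF}\ge\max\{\rho(h),-\rho(-h)\}\ge\tfrac12\abs\Delta h^2+cnh^3\ge c .
\]
Using $e^X-1\le Xe^X$ and then \eqref{eX},
\[
c\le\E\bigl[Xe^X\bigr]\le(\E X^2)^{1/2}(\E e^{2X})^{1/2}\le C(\E X^2)^{1/2}.
\]
Therefore $\Vvv(\log Z_n^\theta(t))=h^{-2}\,\E X^2\ge cL$.
\end{proof}

\section{The path in the model with boundary}\label{sec:path}

\subsection{Upper bound}

Exit point bounds now follow from the moment bounds. As in \cite{LS1}, we estimate a small power of the quenched probability.

\begin{lemma}\label{lem:exit}
For $0<h\le\kappa$ and $u\ge0$,
\be\label{exit1}
P^\theta_{n,t}(\abs{\sigma_0}\ge u)\le\E\bigl[Q^\theta_{n,t}(\abs{\sigma_0}\ge u)^h\bigr]\le Ce^{C\varphi(h)-h^2u}.
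\ee
For $\lambda\in[\theta/2,3\theta/2]$, $t\in\bR$ and $0\le u\le n$,
\be\label{exit2}
P^\lambda_{n,t}\bigl(\abs{\sigma_0-t+n\Psi_1(\lambda)}\ge u\bigr)\le Ce^{-cu^3/n^2}.
\ee
\end{lemma}

\begin{proof}
The first inequality in \eqref{exit1} holds because $h\le1$. By Markov's inequality $Q^\theta_{n,t}(\abs{\sigma_0}\ge u)\le e^{-hu}W_h/W_0$. Also $(W_h/W_0)^h\le W_h^{2h}+e^{2h\abs F}$. So the second inequality follows from \eqref{pos} and Proposition \ref{prop:mgf}.

The constants so far depend on $\theta$ only through $h_0$ and bounds for $\abs{\Psi_2}$ on $[\theta/2,3\theta/2]$. They are thus uniform on compact sets of parameters. By the form of the integrand in \eqref{shift}, the law of the random measure $Q^\lambda_{n,t}(\sigma_0-t\in\cdot\,)$ does not depend on $t$. To prove \eqref{exit2} we may therefore take $t=n\Psi_1(\lambda)$, where $\varphi(h)=nh^3$. Apply \eqref{exit1} with parameter $\lambda$ and $h=\varepsilon u/n$, for a small fixed $\varepsilon>0$.
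\end{proof}

\begin{proof}[Proof of \eqref{path1}]
Let $k=\lfloor\gamma n\rfloor$. The quenched density of $\sigma_k$ is proportional to $Z_k^\theta(s)Z_{k+1,n}(s,t)$, and hence by \eqref{Yk} to $e^{-Y_k(s)+\theta s}Z_{k+1,n}(s,t)$. Here $Y_k,B_{k+1},\dotsc,B_n$ are independent Brownian motions. After a shift in time we obtain
\be\label{reduce}
Q^\theta_{n,t}(\sigma_k-\gamma t\in\cdot\,)\eqd Q^\theta_{n-k,(1-\gamma)t}(\sigma_0\in\cdot\,).
\ee
The new endpoint satisfies
\be\label{newA}
\abs{(1-\gamma)t-(n-k)\Psi_1(\theta)}\le(A+\Psi_1(\theta))n^{2/3}.
\ee
So \eqref{exit1} with $h=\kappa n^{-1/3}$ gives
\be\label{qpath}
\E\Bigl[Q^\theta_{n,t}\bigl(\abs{\sigma_k-\gamma t}>bn^{2/3}\bigr)^h\Bigr]\le C(\theta,A)e^{-\kappa^2b},
\ee
which implies \eqref{path1}.
\end{proof}

\subsection{Comparison with Brownian motion}

For the remaining results we follow the strategy of \cite{SV} and compare
\[
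G(s)=Z_{1,n}(s,t),\qquad s<t,
\]
with a stationary polymer that runs backward. We obtain the comparison directly from total positivity \cite{K}.

\begin{lemma}\label{lem:comp}
Let $\lambda>0$. On an extension of the probability space there are a Brownian motion $Y$, independent of $B$, and a random nonincreasing function $q:(-\infty,t)\to(0,1)$ with $q(s)\eqd Q^\lambda_{n,t-s}(\sigma_0>0)$, such that for $s<s'<t$
\be\label{comp}
q(s')\le\frac{G(s')}{G(s)}\,e^{-Y(s,s')+\lambda(s'-s)}\le\frac1{1-q(s)} .
\ee
\end{lemma}

\begin{proof}
First, for $s<s'$ and $v<v'$,
\be\label{TP}
Z_{1,n}(s,v)Z_{1,n}(s',v')\ge Z_{1,n}(s,v')Z_{1,n}(s',v).
\ee
Indeed, each kernel $Z_{k,k}(s,v)=e^{-B_k(s)}\ind\{s<v\}e^{B_k(v)}$ has nonnegative $2\times2$ minors. The kernel $Z_{1,n}$ is the composition of these kernels. By the Cauchy--Binet formula, a minor of a composition is an integral of products of minors of the two factors. This proves \eqref{TP}.

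Let $B^*$ be a new independent Brownian motion, and set
\[
H(s)=\int_\bR e^{-B^*(x)+\lambda x}Z_{1,n}(s,t-x)\,dx=H_+(s)+H_-(s),
\]
where $H_\pm$ is the contribution of $\pm x>0$. Then $H(s)$ is the partition function $Z_n^\lambda(t-s)$ in the environment formed by $B^*$ and $B_k^*(x)=B_{n+1-k}(t-x,t)$, $1\le k\le n$. This environment is independent of $B$. By \eqref{Yk}, $H(s)=H(0)e^{Y(s)-\lambda s}$ for a Brownian motion $Y$ independent of $B$. The function $q=H_+/H$ has the stated marginals.

Apply \eqref{TP} with $\{v,v'\}=\{t-x,t\}$ and integrate over $x>0$ and $x<0$ separately:
\[
\frac{H_+(s')}{H_+(s)}\le\frac{G(s')}{G(s)}\le\frac{H_-(s')}{H_-(s)} .
\]
Comparing the outer terms shows that $q$ is nonincreasing. The bounds $H_+(s)\le H(s)$ and $H_-(s')\le H(s')$ give \eqref{comp}.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of \eqref{path2}]
By \eqref{reduce}, \eqref{newA} and $n-k\ge(1-\gamma)n$, it suffices to treat $\gamma=0$ for arbitrary $A$. Fix $0<\delta<1$ and a large $a$. Put $u=\delta n^{2/3}$, $v=n^{2/3}$ and $\lambda=\theta+an^{-1/3}$, and take $n$ so large that $v<t$ and $\lambda\le3\theta/2$.

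Take $Y$ and $q$ from Lemma \ref{lem:comp}, and let $f(s)=e^{Y(s)-B(s)-an^{-1/3}s}$. The first inequality in \eqref{comp} and the monotonicity of $q$ give $q(v)g(s)f(s')\le g(s')f(s)$ for $s<s'\le v$. Integrate over $s\in[-u,u]$ and $s'\in[u,v]$:
\be\label{ratio}
Q^\theta_{n,t}(\abs{\sigma_0}\le u)\le\frac{\int_{-u}^ug}{\int_u^vg}\le\frac1{q(v)}\cdot\frac{\int_{-u}^uf}{\int_u^vf}.
\ee

If $a$ is large in terms of $\theta$ and $A$, then $t-v-n\Psi_1(\lambda)\ge can^{2/3}$. By \eqref{exit2}, for large $n$,
\[
\P\bigl(q(v)<\tfrac12\bigr)\le2P^\lambda_{n,t-v}(\sigma_0<0)\le Ce^{-ca^3}.
\]
By Brownian scaling the last ratio in \eqref{ratio} has the law of
\[
\int_{-\delta}^\delta e^{n^{1/3}\Xi(x)}dx\Big/\int_\delta^1e^{n^{1/3}\Xi(x)}dx,\qquad \Xi(x)=\sqrt2B(x)-ax .
\]
This tends to zero as $n\to\infty$ on the event $\max_{[-\delta,\delta]}\Xi<\max_{[\delta,1]}\Xi$. Quenched probabilities are at most one, so
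\[
\varlimsup_{n\to\infty}P^\theta_{n,t}(\abs{\sigma_0}\le\delta n^{2/3})
\le Ce^{-ca^3}+\P\Bigl(\max_{[-\delta,\delta]}\Xi\ge\max_{[\delta,1]}\Xi\Bigr).
\]
As $\delta\searrow0$ the first maximum tends to $0$, and the second tends to $\max_{[0,1]}\Xi$, which is positive almost surely. Let $\delta\searrow0$ and then $a\to\infty$.
\end{proof}

\section{Upper bounds in the model without boundary}\label{sec:free}

Given $\tau>0$, choose $\theta$ with $\Psi_1(\theta)=\tau$ and let $t=n\tau$, so that $\Delta=0$. Set
\[
F^\circ=\log G(0)-m,\qquad \eta=1/Z_1^\theta(0)\sim\text{Gamma}(\theta,1).
\]
By \eqref{eX} and Markov's inequality,
\be\label{tails}
\P(\abs F>bn^{1/3})+\P(\log\eta>bn^{1/3})\le Ce^{-cb}\qquad\text{for } b\ge0 .
\ee
On the event $\{\sigma_0<0<\sigma_1\}$ (read $\sigma_1=t$ if $n=1$), integrating out $\sigma_0$ leaves $Z_1^\theta(0)$ times the integrand of $Z_{1,n}(0,t)$. Hence, for every event $D$ determined by $\sigma_1,\dotsc,\sigma_{n-1}$,
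\be\label{dom}
Q^\circ_{n,t}(D)\le e^\Lambda Q^\theta_{n,t}(D),\qquad\text{where }\Lambda=F-F^\circ+\log\eta .
\ee

\begin{proof}[Proof of Theorem \ref{thm:free}]
Take $\tau=\beta^2$. The infimum in $p(\beta)$ is attained at $\theta$, so \eqref{scal} gives $\log Z_n(\beta)-np(\beta)\eqd F^\circ+2\log\beta$. It suffices to prove
\be\label{Fo}
\P(\abs{F^\circ}>bn^{1/3})\le Ce^{-cb}\qquad\text{for } b\ge0 .
\ee
Taking $D$ to be the sure event in \eqref{dom} gives $F^\circ\le F+\log\eta$, so the upper tail follows from \eqref{tails}.

For the lower tail, fix a small $\varepsilon=\varepsilon(\theta)>0$ and let $1\le a\le\varepsilon n^{1/3}$. Put $u=an^{2/3}<t$, $y=a^2n^{1/3}$ and $\lambda_\pm=\theta\pm an^{-1/3}$. Let $Y_\pm,q_\pm$ be given by Lemma \ref{lem:comp} with parameters $\lambda_\pm$. Note that $\pm(t-n\Psi_1(\lambda_\pm))\ge cu$. Outside an event of probability at most $Ce^{-ca^3}$ we have
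\begin{gather*}
Q^\theta_{n,t}(\abs{\sigma_0}\le u)\ge\tfrac12,\qquad q_+(0)\ge\tfrac12,\qquad q_-(0)\le\tfrac12,\\
\max_{\abs s\le u}\bigl(Y_\pm(s)-B(s)\bigr)\le y .
\end{gather*}
The first line follows from \eqref{exit2} and Markov's inequality. The second follows from the reflection principle, since $y^2/u=a^3$.

When these bounds hold, apply \eqref{comp} to the pair $(0,s)$ with $\lambda_-$ if $s>0$, and to the pair $(s,0)$ with $\lambda_+$ if $s<0$. For $\abs s\le u$ this gives
\[
g(s)\le2G(0)\,e^{y+an^{-1/3}\abs s}\le2G(0)\,e^{2y}.
\]
Because $u\le y^2$ and $y\ge1$,
\[
Z_n^\theta(t)\le2\int_{-u}^ug(s)\,ds\le8u\,e^{2y}G(0)\le e^{5y}G(0).
\]
Thus $\P(F-F^\circ>5a^2n^{1/3})\le Ce^{-ca^3}$. Taking $b=10a^2$ and using \eqref{tails}, we obtain
\be\label{low}
\P(F^\circ<-bn^{1/3})\le Ce^{-cb}
\ee
for $10\le b\le10\varepsilon^2n^{2/3}$. Enlarging $C$ covers $b<10$. The left side is monotone in $b$, so after decreasing $c$ the bound holds for $b\le Kn^{2/3}$, with any fixed $K$.

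For larger $b$, apply Jensen's inequality on the simplex that defines $G(0)$, whose volume is $t^{n-1}/(n-1)!\ge\tau^{n-1}$. This gives $F^\circ\ge N-C_0n$, where $C_0=C_0(\theta)>0$ and $N$ is the average of the exponent over the simplex. The variable $N$ is a centered Gaussian with variance at most $t$. For $b\ge2C_0n^{2/3}$,
\[
\P(F^\circ<-bn^{1/3})\le\P(N<-\tfrac12bn^{1/3})\le e^{-b^2n^{2/3}/(8t)}\le e^{-cb}.
\]
So \eqref{low} holds for all $b\ge0$, and \eqref{Fo} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:freepath}]
Let $D=\{\abs{\sigma_{\lfloor\gamma n\rfloor}-\gamma t}>bn^{2/3}\}$ and $h=\kappa n^{-1/3}$. By \eqref{dom},
\[
Q^\circ_{n,t}(D)\le Q^\circ_{n,t}(D)^h\le e^{h\Lambda}Q^\theta_{n,t}(D)^h.
\]
Therefore
\[
P^\circ_{n,t}(D)\le\P\bigl(\Lambda>\tfrac12\kappa bn^{1/3}\bigr)+e^{\kappa^2b/2}\,\E\bigl[Q^\theta_{n,t}(D)^h\bigr].
\]
The first term is at most $Ce^{-cb}$ by \eqref{tails} and \eqref{Fo}. The second is at most $Ce^{-\kappa^2b/2}$ by \eqref{qpath} with $A=0$.
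\end{proof}

\end{document}
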